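# A short proof for online task assignment with reusable agents and rejection budgets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sumita et al. (AAAI 2022) study the online assignment of tasks to reusable agents who may reject them. Their main theorem gives competitive ratio $1/2$ for unlimited rejections, and $\Delta/(3\Delta-1)$ when each agent may reject at most $\Delta$ times. We prove both ratios in one page, using only linearity of expectation. The algorithm is deterministic and solves no linear program. The same argument also analyses their LP-based algorithm. For that algorithm, the ratio $\Delta/(3\Delta-1)$ needs a small correction to the LP: as printed, its worst-case ratio with finite budgets is exactly $1/3$.

## 1. Introduction

### The model

We use the model of [1]. There is a bipartite graph $(U,V;E)$ of *agents* $U$ and *task types* $V$. Write $E_u$ for the set of edges at $u$.

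In each round $t=1,\dots,T$ at most one task arrives. Type $v$ arrives with known probability $p_{v,t}$, independently of other rounds. A policy immediately assigns the task to at most $b_v$ available neighbours of $v$. An assignment along $e=uv$ in round $t$ has two possible outcomes.

- With probability $q_e$, agent $u$ *accepts*. This earns $w_e\ge0$, and $u$ is *busy* in the rounds $s$ with $t<s<t+C_e$. The duration $C_e\in\{1,\dots,T\}$ has a known distribution.
- Otherwise $u$ *rejects*. After $\Delta_u\in\{1,2,\dots\}\cup\{\infty\}$ rejections she leaves for good.

An agent is *available* if she is not busy and has not left. The response and the duration are drawn afresh after the assignment is made, independently of the arrival sequence and of the past.

An *online* policy sees the arrivals one at a time. A *clairvoyant* policy knows all arrivals in advance, but not the responses or durations. Let $\mathrm{OPT}$ be the largest expected profit of a clairvoyant policy. An online algorithm is *$\alpha$-competitive* if its expected profit $\mathrm{ALG}$ is at least $\alpha\,\mathrm{OPT}$ on every instance.

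We use the convention $1/\infty=0$, and put

$$
\kappa=\begin{cases}1&\text{if every }\Delta_u\text{ is infinite},\\ 2-1/\Delta&\text{if }\Delta\text{ is the largest finite }\Delta_u.\end{cases}
$$

**Theorem 1.** *There is a deterministic online algorithm with $\mathrm{ALG}\ge \mathrm{OPT}/(1+\kappa)$. That is, it is $1/2$-competitive with unlimited rejections and $\Delta/(3\Delta-1)$-competitive otherwise. It uses $O(|E|T^2)$ arithmetic operations and comparisons.*

The ratio $1/2$ is optimal, by the classical prophet-inequality example [7]. Take $T=2$ and one agent who always accepts and never returns. A task worth $1$ arrives first, and then a task worth $1/\varepsilon$ arrives with probability $\varepsilon$. Online policies earn at most $1$, while $\mathrm{OPT}=2-\varepsilon$.

### Previous results

The two ratios in Theorem 1 are the main result of Sumita, Ito, Takemura, Hatano, Fukunaga, Kakimura and Kawarabayashi [1, Theorems 1 and 2]. Their argument has six parts:

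1. an LP relaxation of $\mathrm{OPT}$;
2. a Carathéodory decomposition to round its solution;
3. a dynamic program $R^d_{u,t}$ over time $t$ and remaining budget $d$;
4. an inductive reduction to an averaged one-agent instance;
5. an inductive proof that $\tilde R^{d-1}_t\ge\frac{d-1}{d}\tilde R^d_t$ in that instance;
6. a factor-revealing LP with an explicit dual solution, once for each ratio.

Wu, Bao and Ge [2] follow the same plan in a model with several processing levels. I know of no other proof for finite budgets.

More is known without rejection budgets. Dickerson et al. [3] obtain $1/2-\varepsilon$ for $q_e=b_v=1$ by LP rounding and simulation. For assortments of reusable products, Rusmevichientong, Sumida and Topaloglu [4] obtain half of the optimal online revenue from a linear approximation of the value function. Feng, Niazadeh and Saberi [5] obtain half of an LP bound.

### What is new

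- **A shorter proof** (Section 2). It uses none of the six parts above and treats both ratios at once. The new ingredient is a single *load* that combines being busy with the fraction of the budget spent. Rejection budgets then cost only one pointwise inequality, (1) below.
- **No linear program.** The conclusion of [1] asks whether a constant ratio is possible without solving the LP. Theorem 1 achieves this with no loss in the ratio.
- **A correction** (Section 3). The same proof covers the algorithm of [1]. It gives Theorem 1 of [1] as stated. It gives Theorem 2 of [1] once one LP constraint is imposed in every round instead of only the last. A two-agent example shows that Theorem 2 of [1] is false for the LP as printed.

Section 4 also recovers the i.i.d. guarantee [1, Theorem 3]. Sections 3 and 4 are not needed for Theorem 1.

Two ideas are borrowed. Computing prices backwards from the best offer in each round is the method of [4] (see also [6]). With infinite budgets, our recursion is essentially theirs. Splitting profit into surplus plus payments is standard in prophet inequalities [8, 9].

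## 2. Proof of Theorem 1

### The load

Run any policy. Let $B_{u,s}$ be the indicator that $u$ is busy in round $s$, and let $N_{u,s}$ be her number of rejections before round $s$. Define her *load* as

$$L_{u,s}=B_{u,s}+N_{u,s}/\Delta_u .$$

In every run,

$$\mathbf 1[\,u\text{ is unavailable in round }s\,]\ \le\ L_{u,s}\ \le\ \kappa. \tag{1}$$

For the left inequality, an unavailable agent has $B_{u,s}=1$ or $N_{u,s}=\Delta_u$. For the right one, $L_{u,s}\le1$ unless $u$ is busy and $\Delta_u$ is finite. In that case she was available when she accepted her current task and has had no assignment since. So $N_{u,s}\le\Delta_u-1$, and $L_{u,s}\le 2-1/\Delta_u\le\kappa$.

An assignment along $e=uv$ contributes, in expectation,

$$\ell_e(k)=q_e\Pr[C_e>k]+(1-q_e)/\Delta_u$$

to the load of $u$ at the time $k\ge1$ rounds later. Hence, if the policy assigns along $e$ in round $t$ with probability $z_{e,t}$, then

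$$\mathbb E L_{u,s}=\sum_{t<s}\ \sum_{e\in E_u}z_{e,t}\,\ell_e(s-t). \tag{2}$$

This holds for clairvoyant policies too, because the outcome of an assignment is drawn after the decision to make it.

### The algorithm

We put a price $\pi_{u,s}\ge 0$ on each unit of the load $L_{u,s}$. The *margin* $m_{e,t}$ of an assignment is its expected profit minus the price of the load it is expected to create. For $t=T,T-1,\dots,1$, compute in turn

$$
\begin{aligned}
m_{e,t}&=q_ew_e-\sum_{s=t+1}^T\ell_e(s-t)\,\pi_{u,s}\qquad(e=uv\in E),\\
S_{v,t}&=\text{the }b_v\text{ neighbours }u\text{ of }v\text{ with the largest positive }m_{uv,t},\\
\pi_{u,t}&=\sum_{v:\ u\in S_{v,t}}p_{v,t}\,m_{uv,t}.
\end{aligned}
$$

Ties are broken arbitrarily. If fewer than $b_v$ neighbours have positive margin, $S_{v,t}$ consists of all those that do. The computation takes $O(|E|T^2)$ operations.

> **Online rule.** When type $v$ arrives in round $t$, assign it to the available agents in $S_{v,t}$.

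### The analysis

Let $\Pi=\sum_{u,t}\pi_{u,t}$. By the definition of the margins and by (2), the expected profit of *any* policy is

$$\sum_{e,t}z_{e,t}\,q_ew_e\ =\ \sum_{e,t}z_{e,t}\,m_{e,t}\ +\ \sum_{u,t}\pi_{u,t}\,\mathbb E L_{u,t}. \tag{3}$$

We bound the two sums on the right, first from above and then from below.

**Every clairvoyant policy earns at most $(1+\kappa)\Pi$.** When $v$ arrives in round $t$, the policy picks at most $b_v$ neighbours of $v$. Their total margin is at most that of $S_{v,t}$. So the first sum is at most

$$\sum_{v,t}p_{v,t}\sum_{u\in S_{v,t}}m_{uv,t}=\Pi .$$

By (1), the second sum is at most $\kappa\Pi$.

**The online rule earns at least $\Pi$.** Let $a_{u,t}$ be the probability that $u$ is available in round $t$. Her availability depends only on earlier rounds, so it is independent of the arrival in round $t$. Thus $z_{uv,t}=a_{u,t}\,p_{v,t}$ if $u\in S_{v,t}$, and $z_{uv,t}=0$ otherwise. The first sum therefore equals $\sum_{u,t}a_{u,t}\pi_{u,t}$. By (1), the second sum is at least $\sum_{u,t}(1-a_{u,t})\pi_{u,t}$. These two quantities add up to $\Pi$.

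Hence $\mathrm{ALG}\ge\Pi\ge\mathrm{OPT}/(1+\kappa)$. ∎

## 3. The LP-based algorithm of Sumita et al.

The theorems of [1] are stated for a particular algorithm. We now analyse it by the same argument.

### The algorithm

For a vector $x=(x_{e,t})$, write

$$
\beta_{u,s}=\sum_{t<s}\sum_{e\in E_u}x_{e,t}\,q_e\Pr[C_e>s-t],\qquad
\nu_{u,s}=\sum_{t<s}\sum_{e\in E_u}x_{e,t}(1-q_e).
$$

Put $\lambda_{u,s}=\beta_{u,s}+\nu_{u,s}/\Delta_u$. This is the right side of (2) with $x$ in place of $z$.

Consider maximising $\sum_{e,t}q_ew_ex_{e,t}$ subject to $0\le x_{uv,t}\le p_{v,t}$, to $\sum_u x_{uv,t}\le b_vp_{v,t}$, and, for every agent $u$, to

$$\beta_{u,s}+\sum_{e\in E_u}q_ex_{e,s}\le1, \tag{4}$$

$$\beta_{u,s}+\nu_{u,s}+\sum_{e\in E_u}x_{e,s}\le\Delta_u. \tag{5}$$

The *printed LP*, called (Off) in [1], imposes (4) for all $s$ and (5) only for $s=T$. In [1], the left side of (5) at $s=T$ is written as $\sum_{t\le T}\sum_{e\in E_u}x_{e,t}(1-q_e\Pr[C_e\le T-t])$. The *corrected LP* imposes both (4) and (5) for all $s$.

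Both LPs have value at least $\mathrm{OPT}$, because the assignment probabilities of any clairvoyant policy are feasible. The first two constraints are immediate. For the others, an agent cannot be both busy and assigned in round $s$, and if she is either, then $N_{u,s}\le\Delta_u-1$. Taking expectations gives (4) and (5).

Algorithm 1 of [1] starts from an optimal solution $x$. When $v$ arrives in round $t$, it proposes $v$ to a fresh random set of at most $b_v$ neighbours, which contains each $u$ with probability $x_{uv,t}/p_{v,t}$. So agent $u$ faces a one-agent instance $I_u$, in which $v$ arrives in round $t$ with probability $x_{uv,t}$, independently across rounds.

On $I_u$, the algorithm follows the optimal online policy given by Bellman's equations:

$$
\begin{aligned}
Q^d_{e,t}&=q_e\big(w_e+\mathbb E R^d_{u,t+C_e}\big)+(1-q_e)R^{d-1}_{u,t+1},\\
R^d_{u,t}&=R^d_{u,t+1}+\sum_{e\in E_u}x_{e,t}\max\{0,\ Q^d_{e,t}-R^d_{u,t+1}\}.
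\end{aligned}
$$

Here $d$ is the remaining budget, and $R^d_{u,t}=0$ if $d=0$ or $t>T$. A proposal to an available agent becomes an assignment when $Q^d_{e,t}\ge R^d_{u,t+1}$. We use only the fact that this policy is optimal among online policies for $I_u$.

### Its guarantees

**Theorem 2.** *Algorithm 1 of [1] is*

1. *$1/2$-competitive with the printed LP, if all budgets are infinite;*
2. *$1/(1+\kappa)$-competitive with the corrected LP, for arbitrary budgets;*
3. *$1/3$-competitive with the printed LP, for arbitrary budgets.*

*Proof.* Suppose that $\lambda_{u,s}\le K$ for all $u$ and $s$. Fix $u$, and compute the margins and prices of Section 2 for the instance $I_u$. Then

$$\pi_{u,t}=\sum_{e\in E_u}x_{e,t}\max\{0,m_{e,t}\}.$$

Our online rule earns at least $\sum_t\pi_{u,t}$ on $I_u$, so the optimal online policy does too. By the definition of the margins,

$$
\sum_t\sum_{e\in E_u}x_{e,t}\,q_ew_e
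=\sum_t\sum_{e\in E_u}x_{e,t}\,m_{e,t}+\sum_t\pi_{u,t}\lambda_{u,t}
\le(1+K)\sum_t\pi_{u,t}.
$$

Summing over $u$ shows that the algorithm earns at least a $1/(1+K)$ fraction of the LP value. It remains to find $K$ in each case.

1. If $\Delta_u=\infty$, then $\lambda_{u,s}=\beta_{u,s}\le1$ by (4).
2. If $\Delta_u$ is finite, then (4) and (5) give
$$\lambda_{u,s}=\Big(1-\frac1{\Delta_u}\Big)\beta_{u,s}+\frac{\beta_{u,s}+\nu_{u,s}}{\Delta_u}\le2-\frac1{\Delta_u}\le\kappa .$$
Agents with infinite budget have $\lambda_{u,s}\le 1\le\kappa$, as in case 1.
3. The printed LP gives $\beta_{u,s}\le1$ and $\nu_{u,s}\le\nu_{u,T}\le\Delta_u$, so $\lambda_{u,s}\le2$. ∎

### The printed LP gives no more than 1/3

The proof of [1, Theorem 2] asserts that the printed LP implies $\lambda_{u,s}\le2-1/\Delta_u$, where our $\lambda_{u,s}$ is called $\theta$. This can fail, because a task may be running in round $s$ and finished by round $T$. The stated conclusion fails as well.

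**Proposition 3.** *For every finite $\Delta\ge1$ and every $\varepsilon\in(0,1)$, there is an instance with $\max_u\Delta_u=\Delta$ on which Algorithm 1 of [1], with the printed LP, earns at most $\frac{1+2\varepsilon}{3-2\varepsilon}\,\mathrm{OPT}$.*

As $\varepsilon\to0$, this ratio tends to $1/3<\Delta/(3\Delta-1)$.

*Proof.* Take $T=4$ and two agents $u,u'$ with $\Delta_u=1$ and $\Delta_{u'}=\Delta$. For $t\le3$, only type $v_t$ can arrive in round $t$, and it has capacity $1$. Nothing arrives in round 4.

| type | arrival probability | $(q,w,C)$ for $u$ | $(q,w,C)$ for $u'$ |
|---|---|---|---|
| $v_1$ | $1$ | $(\varepsilon,\ 1/\varepsilon,\ 1)$ | $(1,\ 1-\varepsilon,\ 1)$ |
| $v_2$ | $1$ | $(1,\ 1,\ 2)$ | $(1,\ 1-\varepsilon,\ 1)$ |
| $v_3$ | $\varepsilon$ | $(1,\ 1/\varepsilon,\ 1)$ | no edge |

Giving $v_1$ and $v_2$ to $u'$, and $v_3$ to $u$, shows that $\mathrm{OPT}\ge3-2\varepsilon$.

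Write $x_t=x_{uv_t,t}$ and $y_t=x_{u'v_t,t}$. For $u$, constraint (5) at $s=4$ reads $(1-\varepsilon)x_1\le1$, which is redundant. For $u'$ it reads $0\le\Delta$. The printed LP therefore reduces to $x,y\ge0$ and

$$x_1+y_1\le1,\qquad x_2+y_2\le1,\qquad x_2+x_3\le1,\qquad x_3\le\varepsilon .$$

Its objective $x_1+x_2+x_3/\varepsilon+(1-\varepsilon)(y_1+y_2)$ equals

$$(1-\varepsilon)(x_1+y_1)+\varepsilon x_1+(1-\varepsilon)(x_2+y_2)+\varepsilon(x_2+x_3)+(1/\varepsilon-\varepsilon)x_3 .$$

All five terms attain their upper bounds exactly when $x=(1,1-\varepsilon,\varepsilon)$ and $y=(0,\varepsilon)$. So this is the unique optimum.

Agent $u'$ then earns $\varepsilon(1-\varepsilon)$. For agent $u$ we have $R^1_{u,3}=1$. Next, $R^1_{u,2}=1$, since $v_2$ pays $1$ and blocks $v_3$. Finally,

$$R^1_{u,1}=\max\{1,\ \varepsilon(1/\varepsilon+1)\}=1+\varepsilon,$$

since rejecting $v_1$ removes her. The total is at most $1+2\varepsilon$. ∎

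In this example $\lambda_{u,3}=2-2\varepsilon$, whereas the proof in [1] needs $\lambda_{u,3}\le1$.

## 4. Identically distributed arrivals

The algorithm of Section 2 also attains the remaining guarantee of [1], its Theorem 3.

**Theorem 4.** *Suppose that $p_{v,t}$ does not depend on $t$ and that agents are not reusable, meaning $C_e=T$ for all $e$. Then the algorithm of Section 2 is $(1-\mathrm e^{-\kappa})/\kappa$-competitive.*

*Proof.* For $k<T$, the value $\ell_e(k)$ is now a constant $\ell_e=q_e+(1-q_e)/\Delta_u$. Let $z$ be the assignment probabilities of an optimal clairvoyant policy. Then

$$\sum_{r=1}^T\sum_{e\in E_u}z_{e,r}\,\ell_e=\mathbb E\big[(\text{acceptances by }u)+(\text{rejections by }u)/\Delta_u\big]\le\kappa .$$

The inequality holds as in (1): agent $u$ accepts at most once, and if she does, she rejects at most $\Delta_u-1$ times.

Put $\Pi_t=\sum_u\sum_{s\ge t}\pi_{u,s}$, so that $\Pi_1=\Pi$ and $\Pi_{T+1}=0$. Any two rounds $r$ and $t$ have the same arrival distribution. So the choice of $S_{v,t}$ gives $\sum_e z_{e,r}m_{e,t}\le\sum_u\pi_{u,t}$. Averaging over $r$ and expanding the margins gives

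$$\Pi_t-\Pi_{t+1}\ \ge\ \frac1T\sum_{e,r}z_{e,r}\,m_{e,t}\ \ge\ \frac{\mathrm{OPT}-\kappa\,\Pi_{t+1}}{T}.$$

If $T=1$, this says $\Pi\ge\mathrm{OPT}$. If $T\ge2$, then $1-\kappa/T\ge0$, and the inequality rearranges to

$$\mathrm{OPT}-\kappa\Pi_t\le(1-\kappa/T)\,(\mathrm{OPT}-\kappa\Pi_{t+1}).$$

Iterating gives $\mathrm{OPT}-\kappa\Pi\le \mathrm e^{-\kappa}\,\mathrm{OPT}$. In both cases the claim follows from $\mathrm{ALG}\ge\Pi$. ∎

## References

[1] H. Sumita, S. Ito, K. Takemura, D. Hatano, T. Fukunaga, N. Kakimura and K. Kawarabayashi. Online task assignment problems with reusable resources. *AAAI*, 2022. arXiv:2203.07605. Theorem numbers refer to the arXiv version.

[2] R. Wu, W. Bao and L. Ge. Online task assignment with controllable processing time. arXiv:2305.04453, 2023.

[3] J. P. Dickerson, K. A. Sankararaman, A. Srinivasan and P. Xu. Allocation problems in ride-sharing platforms: online matching with offline reusable resources. *AAAI*, 2018. arXiv:1711.08345.

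[4] P. Rusmevichientong, M. Sumida and H. Topaloglu. Dynamic assortment optimization for reusable products with random usage durations. *Management Science* 66(7):2820–2844, 2020.

[5] Y. Feng, R. Niazadeh and A. Saberi. Near-optimal Bayesian online assortment of reusable resources. *Operations Research*, 2024. arXiv:2512.06997.

[6] J. Baek and W. Ma. Bifurcating constraints to improve approximation ratios for network revenue management with reusable resources. *Operations Research*, 2022. doi:10.1287/opre.2022.2282.

[7] U. Krengel and L. Sucheston. Semiamarts and finite values. *Bulletin of the American Mathematical Society* 83:745–747, 1977.

[8] E. Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. *Annals of Probability* 12(4):1213–1216, 1984.

[9] M. Feldman, N. Gravin and B. Lucier. Combinatorial auctions via posted prices. *SODA*, 2015.
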